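\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Balg}{\mathcal B}
\newcommand{\Co}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Hil}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
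\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Divergence of spectral truncations]{On the Divergence of Spectral Truncations of Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formula for the external Kasparov product, applied to twisted products, is used to show that the spectral truncations of a closed Riemannian spin manifold need not converge to it in the Gromov--Hausdorff sense. This answers the convergence question for the truncations of Connes and van Suijlekom. We then prove that divergence is generic in every conformal class on every closed spin manifold of dimension at least two: the truncated operator systems contain the spectral projections of $|D|$, so that different energy levels are infinitely far apart. Finally we show that the truncations of all round spheres converge, and that those of the other Berger spheres do not.
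\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian spin manifold $M$ can be recovered as a metric space from the spectral triple formed by its smooth functions, its square integrable spinors and its Dirac operator $D$. Indeed $\|[D,f]\|$ is the Lipschitz constant of a real function $f$, so Connes' distance formula (\cite{Co}) gives the Monge--Kantorovich metric on the state space of $C(M)$, and in particular the geodesic distance between points. This procedure uses the whole spectrum of $D$. If only the eigenvalues in $[-\Lambda,\Lambda]$ are available, and $P_\Lambda$ is the corresponding spectral projection, then what remains of the algebra is the finite dimensional operator system $P_\Lambda C(M)P_\Lambda$. Connes and van Suijlekom (\cite{CvS}) proposed to treat this \emph{spectral truncation} as a geometry in its own right. It has a state space, and the distance formula still makes sense with $P_\Lambda DP_\Lambda$ in place of $D$. A basic question of the subject, taken up in \cite{vS} and \cite{LvS}, is whether these state spaces converge to the state space of $C(M)$ in the Gromov--Hausdorff sense as $\Lambda\to\infty$.

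The known results on this question are positive, and concern spaces with many symmetries. Convergence was proved by van Suijlekom for the circle (\cite{vS}), by Leimbach and van Suijlekom for flat tori (\cite{LvS}), and recently by Bhatt, Guin and Sharma for noncommutative tori (\cite{BGS}). Truncations of $SU(2)$ are studied in \cite{Ver}. There are more general convergence theorems for other distances. D'Andrea, Lizzi and Martinetti (\cite{DLM}) obtain one when the commutators are computed before truncating, and for compact groups one can use a seminorm defined by translations instead of by $D$ (\cite{GvS}). Glaser and Stern (\cite{GS}) use localised states of the truncations to reconstruct manifolds numerically. For abstract spectral triples it is easy to make convergence fail (see Example \ref{word}). For Dirac operators on manifolds, as far as we know, there has been neither a general proof nor a counterexample.

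In this paper we show that the answer is negative. Our starting point is an idea of Hawkins, Skalski, White and Zacharias (\cite{HSWZ}, building on \cite{BMR}): the formula for the external Kasparov product, which is made for tensor products, continues to give a spectral triple when the product is twisted by an equicontinuous action. The twist changes the representation of the algebra but not the operator $D$, and hence not the projections $P_\Lambda$. Dirac operators on circle bundles have the same form, with the twist supplied by a line bundle (\cite{AB}; see \cite{GG} for a framework containing both cases).

For truncations this has the following consequence. The range of $P_\Lambda$ splits into finitely many Fourier modes, and each mode sees finitely many matrix coefficients of its own twisted copy of the coefficient algebra. If the coefficients belonging to different modes are linearly independent, some element of the algebra is truncated to the identity on one mode and to zero on the rest. Its truncation commutes with $D$, and the distance between the modes is infinite. In Section 2 we verify this independence first for a crossed product triple on an irrational rotation algebra, and then for the Heisenberg nilmanifold. This gives explicit Riemannian counterexamples in every dimension $n\geq3$ (Theorem \ref{heis} and Corollary \ref{products}).

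In Section 3 we prove, by a separate perturbation argument, that the same phenomenon is typical, with energy levels in place of Fourier modes. The main result is Theorem \ref{generic}. On any closed connected spin manifold of dimension $n\geq2$, for a dense $G_\delta$ set of metrics in any conformal class, every spectral projection of $|D|$ below the cut-off is the truncation of a smooth function. Thus no subsequence of the truncations converges, even if one passes to the bounded Lipschitz distance. Moreover the finite values of the distance reach the order $\Lambda^{n-1}$, and the natural states attached to two points of $M$ in general position are infinitely far apart. So the circle is the only closed connected spin manifold whose truncations converge for every metric. In Section 4 we turn to homogeneous examples. We prove convergence for the round spheres of all dimensions, and show that it is destroyed by any change in the length of the Hopf fibres of $S^3$.

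Throughout, algebras are unital and faithfully represented, manifolds are closed and connected, and inner products are linear in the first variable. We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and $\{S,T\}=ST+TS$.

\section{Spectral truncations of twisted products}

This section opens with a precise statement of the problem and a simple obstruction to convergence. We then isolate the form of the Dirac operator which is common to crossed products and circle bundles, and give a condition under which the obstruction occurs. The last two subsections check the condition in each of these settings.

\subsection{Spectral truncations and their state spaces}

A \emph{spectral triple} $(\Alg,\Hil,D)$ on a $C^*$-algebra $A\subset\mathbb B(\Hil)$ consists of a dense $^*$-subalgebra $\Alg$ and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\Alg$ preserves the domain of $D$ and $[D,a]$ is bounded. It is \emph{even} if it comes with a self-adjoint unitary, the grading, which commutes with $A$ and anticommutes with $D$. It satisfies the \emph{Lipschitz condition} if
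\[
d(\omega_1,\omega_2)=\sup\{|\omega_1(a)-\omega_2(a)|:a=a^*\in\Alg,\ \|[D,a]\|\leq1\}
\]
is a metric inducing the weak-$^*$ topology on the state space $S(A)$ (see \cite{Rie}). The Dirac triple of a Riemannian spin manifold satisfies this condition.

\begin{definition}
Let $P_\Lambda$ be the spectral projection of $D$ for $[-\Lambda,\Lambda]$, where $\Lambda>0$ is large enough that $P_\Lambda\neq0$. The \emph{spectral truncation} at $\Lambda$ is the operator system
\[
\E_\Lambda=P_\Lambda\Alg P_\Lambda=P_\Lambda AP_\Lambda\subset\mathbb B(P_\Lambda\Hil).
\]
On its state space $S_\Lambda$ we put, for $0<R\leq\infty$,
\[
d_{\Lambda,R}(\omega_1,\omega_2)=\sup\{|\omega_1(T)-\omega_2(T)|:T=T^*\in\E_\Lambda,\ \|[D,T]\|\leq1,\ \|T\|\leq R\},
\]
and we write $d_\Lambda=d_{\Lambda,\infty}$. The truncations \emph{converge} if the Gromov--Hausdorff distance between $(S_\Lambda,d_\Lambda)$ and $(S(A),d)$ tends to zero as $\Lambda\to\infty$. They \emph{diverge strongly} if there is no $R\in(0,\infty]$ and no sequence $\Lambda_j\to\infty$ for which the spaces $(S_{\Lambda_j},d_{\Lambda_j,R})$ converge to a compact metric space.
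\end{definition}

The distance $d_\Lambda$ is the one used in \cite{CvS,vS,LvS}. A priori it may take the value $\infty$ (cf.\ \cite{DLM}). We define the Gromov--Hausdorff distance as half the infimum of the distortions of correspondences, which makes sense in this case too. For finite $R$ the bounded Lipschitz distance $d_{\Lambda,R}$ is always a metric.

\begin{prob}[cf.\ \cite{CvS,vS,LvS}]\label{problem}
Do the spectral truncations of the Dirac triple of every Riemannian spin manifold converge?
\end{prob}

\begin{lemma}\label{obstruction}
Let $(\Alg,\Hil,D)$ be a spectral triple.
\begin{enumerate}[(i)]
\item If $T\in\E_\Lambda$ commutes with $D$ and $\omega_1(T)\neq\omega_2(T)$, then $d_\Lambda(\omega_1,\omega_2)=\infty$. In particular, if some non-scalar element of $\E_\Lambda$ commutes with $D$, then $(S_\Lambda,d_\Lambda)$ is at infinite Gromov--Hausdorff distance from every compact metric space.
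\item If $\E_\Lambda$ contains $N(\Lambda)$ non-zero pairwise orthogonal projections commuting with $D$, and $N(\Lambda)\to\infty$ as $\Lambda\to\infty$, then the truncations diverge strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test the two states on large multiples of the real and imaginary parts of $T$. For (ii), call the projections $q_i$, and let $\omega_i$ be the vector state of a unit vector in the range of $q_i$. Testing on multiples of $q_i-q_j$ gives $d_{\Lambda,R}(\omega_i,\omega_j)=2R$ for $i\neq j$. Put $\delta=\min(R,1)$. A correspondence of distortion less than $\delta$ between $S_\Lambda$ and a metric space $K$ produces $N(\Lambda)$ points of $K$ at mutual distance at least $\delta$. If $K$ is a fixed compact space, this is impossible for large $\Lambda$.
\end{proof}

\begin{example}\label{word}
Let $C^*(\Z)$ act on $\ell^2(\Z)$ and let $D\delta_m=|m|\delta_m$. The truncation at an integer $\Lambda$ of the shift by $2\Lambda$ is the rank one operator taking $\delta_{-\Lambda}$ to $\delta_\Lambda$, which commutes with $D$. So the Lipschitz condition alone does not imply convergence. This particular defect disappears for the Dirac operator of the circle, $D\delta_m=m\delta_m$.
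\end{example}

\subsection{Twisted products and separation of modes}

\begin{definition}
Let $(\Alg,\Hil,D)$ be a spectral triple and $\Balg\subset\Alg$ a unital $^*$-subalgebra. We call the triple a \emph{twisted product over} $\Balg$ if $\Hil$ is an orthogonal sum of non-zero subspaces $\Hil_m$ ($m\in\Z$) which reduce $\Balg$ and $D$, and there are real constants $\nu\neq0$ and $\kappa$ such that
\begin{equation}\label{product}
D|_{\Hil_m}=D_m+\nu m\Gamma_m+\kappa,
\end{equation}
where $(\Balg,\Hil_m,D_m)$ is an even spectral triple with grading $\Gamma_m$.
\end{definition}

When the triples $(\Balg,\Hil_m,D_m)$ all coincide and $\kappa=0$, formula \eqref{product} is the external product with a circle. In general we still have
\begin{equation}\label{square}
(D-\kappa)^2|_{\Hil_m}=D_m^2+\nu^2m^2 .
\end{equation}
For $m\geq0$ let $E_m$ be the projection onto $\Hil_m+\Hil_{-m}$. Let $\Co_m$ be the linear span of the functionals $b\mapsto\ip{b\xi}{\eta}$ on $\Balg$, where $\xi$ and $\eta$ are both eigenvectors of $D_m^2$ or both eigenvectors of $D_{-m}^2$. We say that $\Balg$ \emph{separates the modes} if the sum $\sum_{m\geq0}\Co_m$ is direct.

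\begin{proposition}\label{modes}
Let $(\Alg,\Hil,D)$ be a twisted product over $\Balg$, and suppose that $\Balg$ separates the modes. Then for all $\Lambda$ and all $m\geq0$ there is $b\in\Balg$ with $P_\Lambda bP_\Lambda=E_mP_\Lambda$. In particular the truncations diverge strongly.
\end{proposition}

\begin{proof}
The projections $E_j$ commute with $\Balg$ and $P_\Lambda$. Let $\Co_{j,\Lambda}$ be the span of the functionals $b\mapsto\ip{b\xi}{\eta}$ with $\xi,\eta\in E_jP_\Lambda\Hil$. These spaces are finite dimensional, almost all of them are zero, and $\Co_{j,\Lambda}\subset\Co_j$ by \eqref{square}. So there is a linear functional on $\bigoplus_j\Co_{j,\Lambda}$ which is evaluation at $1$ on $\Co_{m,\Lambda}$ and vanishes on the other summands. Every linear functional on a finite dimensional subspace of the dual of $\Balg$ is evaluation at some $b\in\Balg$. For this $b$ the operators $P_\Lambda bP_\Lambda$ and $E_mP_\Lambda$ have the same matrix coefficients.

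For each $m$ we have $E_mP_\Lambda\neq0$ when $\Lambda$ is large, so Lemma \ref{obstruction}(ii) applies.
\end{proof}

For an untwisted product the spaces $\Co_m$ are all equal. Any separation therefore has to come from the twist.

\subsection{Crossed products by equicontinuous actions}

We use the following result of \cite[Theorems 2.7 and 2.11]{HSWZ} (see also \cite{BMR}). Let $(\Balg,\mathsf K,D_B)$ be a spectral triple on $B$ satisfying the Lipschitz condition. Let $\alpha$ be an automorphism of $B$ with $\alpha(\Balg)=\Balg$ and
\begin{equation}\label{equi}
\sup_{m\in\Z}\|[D_B,\alpha^m(b)]\|<\infty,\qquad b\in\Balg.
\end{equation}
Represent $B\rtimes_\alpha\Z$ on $\bigoplus_{m\in\Z}\mathsf K\ot\C^2$, with $\Z$ acting by shifts and $b\in B$ acting on the $m$-th summand as $\alpha^{-m}(b)\ot1$. Then
\begin{equation}\label{cross}
D=\bigoplus_{m\in\Z}(D_B\ot\sigma_1+m\ot\sigma_2)
\end{equation}
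and the algebraic crossed product of $\Balg$ form a spectral triple satisfying the Lipschitz condition. This triple is a twisted product over $\Balg$, with $D_m=D_B\ot\sigma_1$ and $\Gamma_m=1\ot\sigma_2$.

Take the usual triple $(C^\infty(\T),L^2(\T),-i\,d/d\theta)$ on the circle. Let $\varphi$ be a holomorphic automorphism of the unit disc which is conjugate, in the group of such automorphisms, to an irrational rotation, and put $\alpha(f)=f\circ\varphi^{-1}$. The derivatives of the powers of $\varphi$ are uniformly bounded on $\T$, so \eqref{equi} holds. The crossed product is an irrational rotation algebra.

\begin{theorem}\label{moebius}
If $\varphi(0)\neq0$, then the truncations of the triple \eqref{cross} on $C(\T)\rtimes_\alpha\Z$ diverge strongly.
\end{theorem}

\begin{proof}
Let $c_{m,k}(f)$ be the $k$-th Fourier coefficient of $f\circ\varphi^m$. The space $\Co_m$ is spanned by the $c_{\pm m,k}$ with $k\in\Z$. By Proposition \ref{modes} it suffices to show that, for each $K$, the functionals $c_{m,k}$ with $|m|,|k|\leq K$ are linearly independent.

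Fix such a pair $(m_0,k_0)$. Since $0$ is not the fixed point of $\varphi$, the points $\varphi^m(0)$ are distinct. By Hermite interpolation at these points there is a polynomial $u$ such that, as $z\to0$,
\[
u(\varphi^m(z))=\delta_{m,m_0}\,z^{|k_0|}+O(z^{K+1}),\qquad |m|\leq K.
\]
Each $u\circ\varphi^m$ is holomorphic near the closed disc, so its Fourier series on $\T$ is its Taylor series. Put $f=u|_\T$ if $k_0\geq0$ and $f=\bar u|_\T$ otherwise. Then $c_{m,k}(f)=\delta_{m,m_0}\delta_{k,k_0}$ for $|m|,|k|\leq K$, which proves the independence.
\end{proof}

If $\varphi(0)=0$ we get the flat noncommutative torus, for which convergence is proved in \cite{BGS}. For a given rotation number the two situations have the same $C^*$-algebra and the same operator $D$.

\subsection{Circle bundles}

We now obtain a commutative example by twisting with a line bundle. The \emph{Heisenberg manifold} $M$ is the quotient of $\R^3$ by the group generated by the maps sending $(x,y,z)$ to
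\[
(x+1,y,z+y),\qquad (x,y+1,z),\qquad (x,y,z+1).
\]
It is a circle bundle over $\T^2=\R^2/\Z^2$. The vector fields $X=\partial_x$, $Y=\partial_y+x\partial_z$ and $Z=\partial_z=[X,Y]$ descend to $M$. For $\ell>0$ give $M$ the metric for which $X,Y,\ell^{-1}Z$ is an orthonormal frame, and the spin structure defined by this frame. The Dirac operator acts on $L^2(M)\ot\C^2$ by
\begin{equation}\label{heisD}
D=-i(\sigma_1X+\sigma_2Y+\ell^{-1}\sigma_3Z)+\kappa
\end{equation}
for a real constant $\kappa$, whose value we do not need (see \cite{AB}).

Let $\Hil_m$ be the subspace on which $Z=2\pi im$. Then \eqref{heisD} is a twisted product over $C^\infty(\T^2)$, with $D_m=-i(\sigma_1X+\sigma_2Y)$, $\Gamma_m=\sigma_3$ and $\nu=2\pi/\ell$.

\begin{theorem}\label{heis}
For every $\ell>0$ the algebra $C^\infty(\T^2)$ separates the modes, and the spectral truncations of the Heisenberg manifold diverge strongly. In particular Problem \ref{problem} has a negative answer.
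\end{theorem}

\begin{proof}
We evaluate the elements of $\Co_m$ on the characters $e_k(x,y)=e^{2\pi i(k_1x+k_2y)}$, $k\in\Z^2$. Note that
\[
D_m^2=-X^2-Y^2+2\pi m\sigma_3 .
\]
The eigenvectors of $D_0^2$ are trigonometric polynomials. Hence $k\mapsto c(e_k)$ is finitely supported for $c\in\Co_0$.

Let $m\neq0$. Expanding in a Fourier series in $y$, we see that the functions in $L^2(M)$ on which $Z=2\pi im$ are those of the form
\[
e^{2\pi imz}\sum_{j\in\Z}e^{2\pi ijy}\,u_j(x+j/m),
\]
where $u_j\in L^2(\R)$ depends only on $j$ modulo $m$. This identifies their span unitarily with $L^2(\R)\ot\ell^2(\Z/m\Z)$. In this picture $X=d/dt$, $Y=2\pi imt$ and
\[
(e_ku)_j(t)=e^{2\pi ik_1(t-j/m)}\,u_{j-k_2}(t-k_2/m).
\]
Thus $-X^2-Y^2$ is a harmonic oscillator, and the components of any eigenvector of $D_m^2$ are polynomials times $e^{-\pi|m|t^2}$. For polynomials $p,q$ the substitution $t=s+k_2/(2m)$ gives
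\[
\int_\R e^{2\pi ik_1t}\,p(t-k_2/m)\,\overline{q(t)}\,e^{-\pi|m|((t-k_2/m)^2+t^2)}\,dt
=e^{\pi ik_1k_2/m}\,r(k)\,e^{-\pi|k|^2/(2|m|)}
\]
with $r$ a polynomial in $k_1,k_2$. It follows that for $m\geq1$ every $c\in\Co_m$ satisfies
\begin{equation}\label{gauss}
c(e_k)=r_c(k)\,e^{-\pi|k|^2/(2m)},\qquad k\in\Z^2,
\end{equation}
where $r_c$ agrees with a polynomial on each coset of $2m\Z^2$.

Suppose that $c_0+\dots+c_N=0$ with $c_m\in\Co_m$ and $N\geq1$. Evaluate at $e_k$ and multiply by $e^{\pi|k|^2/(2N)}$. By \eqref{gauss} we find that $r_{c_N}(k)\to0$ as $|k|\to\infty$. A polynomial which tends to zero on a coset of $2N\Z^2$ is zero, so $c_N$ vanishes on all characters. As $c_N$ is norm continuous, $c_N=0$. By induction all the $c_m$ vanish, and Proposition \ref{modes} completes the proof.
\end{proof}

\begin{corollary}\label{products}
For every Riemannian spin manifold $M'$ the spectral truncations of the product $M\times M'$ diverge strongly.
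\end{corollary}

\begin{proof}
The Dirac operator of the product is $\widetilde D=D\ot\Gamma+1\ot D'$. Here $D'$ is the Dirac operator of $M'$, doubled if $\dim M'$ is odd, and $\Gamma$ is a grading anticommuting with it. Since $\widetilde D^2=D^2\ot1+1\ot D'^2$, its spectral projections satisfy $\widetilde P_\Lambda\leq P_\Lambda\ot1$. Also $E_m\ot1$ commutes with $\widetilde D$. So $P_\Lambda bP_\Lambda=E_mP_\Lambda$ implies $\widetilde P_\Lambda(b\ot1)\widetilde P_\Lambda=(E_m\ot1)\widetilde P_\Lambda$, and Lemma \ref{obstruction}(ii) applies.
\end{proof}

\section{Spectral truncations for generic metrics}

The examples above diverge because products of their eigenspinors satisfy few linear relations, so that $\E_\Lambda$ is large. This suggests looking at metrics for which the dimension of $\E_\Lambda$ is locally maximal. We first show that such metrics are generic and differentiate the maximality condition. Next we insert rapidly oscillating functions into the resulting identity, and finally we draw the consequences for the distance. The idea that products of eigenfunctions are generically as independent as possible appears, for squares of Dirichlet eigenfunctions and with a different proof, in work of Privat and Sigalotti (\cite{PS}).

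\subsection{Conformal perturbations and stable metrics}

Fix a spin manifold $M$ of dimension $n\geq2$ and a conformal class $\mathfrak c$ of smooth metrics on it. With the $C^\infty$ topology $\mathfrak c$ is homeomorphic to $C^\infty(M,\R)$, so it is a Baire space. For $g\in\mathfrak c$ we normalise Clifford multiplication $\gamma$ so that $\gamma(\eta)$ is self-adjoint and $\gamma(\eta)^2=|\eta|^2$ for real covectors $\eta$. If $(e^a)$ is a local orthonormal coframe and $\gamma^a=\gamma(e^a)$, then
\[
D=-i\sum_a\gamma^a\nabla_a,\qquad [D,f]=-i\gamma(df).
\]
We write $p_\lambda$ for the projection onto $\ker(D-\lambda)$ and $Q_\lambda$ for the projection onto $\ker(|D|-\lambda)$.

By conformal covariance (\cite{Hit}), for $h\in C^\infty(M,\R)$ the Dirac operator of $e^{2h}g$ is equivalent to $e^{-h/2}De^{-h/2}$ by a unitary which intertwines the actions of $C(M)$. These operators have a common domain, the first Sobolev space, and depend continuously on $h$ as maps from this space to $L^2$. Standard perturbation theory (\cite[Chapters II, IV and VII]{Kato}) therefore applies. If $\pm\Lambda$ are not eigenvalues of $D$, then the eigenvalues in $[-\Lambda,\Lambda]$ and the projection $P_\Lambda$ vary continuously near $g$, and they vary analytically along each curve $t\mapsto e^{2th}g$ for small $t$.

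For an open set $U\subset M$ put $\E_\Lambda(U)=P_\Lambda C_c^\infty(U)P_\Lambda$.

\begin{definition}
A metric $g\in\mathfrak c$ is \emph{$(\Lambda,U)$-stable} if $\pm\Lambda$ are not eigenvalues of $D$, and both $\dim\E_\Lambda(U)$ and the number of distinct eigenvalues in $[-\Lambda,\Lambda]$ are constant on a neighbourhood of $g$ in $\mathfrak c$.
\end{definition}

\begin{lemma}\label{dense}
For each $\Lambda>0$ and each $U$ the $(\Lambda,U)$-stable metrics form an open dense subset of $\mathfrak c$.
\end{lemma}

\begin{proof}
The set of metrics for which $\pm\Lambda$ are not eigenvalues is open. It is dense, as one sees by multiplying a metric by constants. On this set the rank of $P_\Lambda$ is locally constant, so the two integers in the definition are locally bounded. They are lower semicontinuous, because linear independence of finitely many operators $P_\Lambda f_jP_\Lambda$ and distinctness of eigenvalues are open conditions. A bounded lower semicontinuous integer valued function on a non-empty open set attains its maximum on a non-empty open subset. Hence each of the two integers is locally constant on an open dense set.
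\end{proof}

From now until the end of the proof of Proposition \ref{invariance} we fix a $(\Lambda,U)$-stable metric, and write $P=P_\Lambda$ and $\E=\E_\Lambda(U)$. Sums over $\lambda$ run over the distinct eigenvalues of $D$ in $[-\Lambda,\Lambda]$. For such $\lambda$ let $G_\lambda$ be the bounded self-adjoint operator which vanishes on $P\Hil$ and inverts $D-\lambda$ on $(1-P)\Hil$. Define a bounded bilinear map on $C(M)\times C(M)$ by
\begin{equation}\label{Bdef}
B(f,h)=\sum_\lambda\lambda\,\bigl(PfG_\lambda hp_\lambda+p_\lambda hG_\lambda fP\bigr).
\end{equation}

\begin{lemma}\label{variation}
\begin{enumerate}[(i)]
\item There is a constant $C$ such that
\[
\dist\bigl(B(f,h),\E\bigr)\leq C\,\|PfP\|\,\|h\|_\infty,\qquad f\in C_c^\infty(U),\ h\in C^\infty(M).
\]
\item If $0<|\lambda|\leq\Lambda$, then any two $L^2$-orthogonal elements of $\ker(D-\lambda)$ are orthogonal at every point of $M$.
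\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be real, put $D(t)=e^{-th/2}De^{-th/2}$, and let $P(t)$ be its spectral projection for $[-\Lambda,\Lambda]$. A dot denotes the derivative at $t=0$, so that $\dot D=-\frac12\{D,h\}$. Differentiating the Riesz integral for $P(t)$ gives
\begin{equation}\label{Pdot}
\dot PP=-\sum_\lambda G_\lambda\dot Dp_\lambda
=\tfrac12\sum_\lambda G_\lambda(D+\lambda)hp_\lambda
=\sum_\lambda\lambda G_\lambda hp_\lambda+\tfrac12(1-P)hP,
\end{equation}
and $P\dot P$ is the adjoint of this operator.

Choose $f_1,\dots,f_N\in C_c^\infty(U)$ such that the $Pf_jP$ form a basis of $\E$. Suppose first that $f\in C_c^\infty(U)$ satisfies $PfP=0$. By stability, for small $t\neq0$ the $N+1$ operators
\[
P(t)f_1P(t),\ \dots,\ P(t)f_NP(t),\ t^{-1}P(t)fP(t)
\]
are linearly dependent. Linear dependence passes to the limit $t\to0$, so $\dot PfP+Pf\dot P\in\E$. Multiplying on both sides by $P$, and using \eqref{Pdot} and $PfP=0$, we get
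\[
B(f,h)+PfhP\in\E .
\]
Since $fh\in C_c^\infty(U)$, this means that $B(f,h)\in\E$. By linearity the same holds for complex $h$.

For general $f\in C_c^\infty(U)$ let $f'$ be the linear combination of the $f_j$ with $Pf'P=PfP$. Then $\|f'\|_\infty\leq C'\|PfP\|$ for a constant $C'$, and $B(f-f',h)\in\E$. As $B$ is bounded, (i) follows.

Stability also implies that $\lambda$ does not split into distinct eigenvalues of $D(t)$. The derivatives at $0$ of the eigenvalue branches issuing from $\lambda$ are the eigenvalues of $p_\lambda\dot Dp_\lambda=-\lambda p_\lambda hp_\lambda$ on $p_\lambda\Hil$. So for $\lambda\neq0$ the operator $p_\lambda hp_\lambda$ is a multiple of $p_\lambda$. If $\psi,\psi'\in p_\lambda\Hil$ are orthogonal, then $\int_Mh(x)\ip{\psi(x)}{\psi'(x)}\,dx=0$ for all real $h$, which gives (ii).
\end{proof}

The argument for (ii) is a familiar one in the study of generic multiplicities; see \cite{Dahl,Can}.

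\subsection{Rapidly oscillating perturbations}

Let $\phi\in C^\infty(M,\R)$ and let $V\subset U$ be an open set on which $d\phi$ does not vanish. Then $\beta=\gamma(d\phi)$ is invertible over $V$. Recall that, by repeated integration by parts, $\int_Me^{is\phi}a$ decays faster than every power of $|s|$ for $a\in C_c^\infty(V)$.

\begin{lemma}\label{wkb}
Let $\psi$ be a smooth spinor with compact support in $V$. Then, in $L^2$ as $s\to\pm\infty$,
\[
e^{-is\phi}G_\lambda e^{is\phi}\psi=s^{-1}\beta^{-1}\psi-s^{-2}\beta^{-1}(D-\lambda)\beta^{-1}\psi+O(|s|^{-3}).
\]
\end{lemma}

\begin{proof}
Put $\psi_1=\beta^{-1}\psi$, $\psi_{j+1}=-\beta^{-1}(D-\lambda)\psi_j$ and $v_s=e^{is\phi}\sum_{j=1}^3s^{-j}\psi_j$. Since $e^{-is\phi}De^{is\phi}=D+s\beta$, we have
\[
(D-\lambda)v_s=e^{is\phi}\bigl(\psi+s^{-3}(D-\lambda)\psi_3\bigr).
\]
Applying $G_\lambda$ gives $(1-P)v_s=G_\lambda e^{is\phi}\psi+O(|s|^{-3})$. The range of $P$ is spanned by finitely many smooth spinors, so $Pv_s$ decays faster than every power of $|s|$. The result follows.
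\end{proof}

The next proposition is the main step. For eigenvalues $\lambda,\mu\in[-\Lambda,\Lambda]$ and $T\in\mathbb B(P\Hil)$ put
\[
\Pi_{\lambda,\mu}(T)=\sum p_{\lambda'}Tp_{\mu'},
\]
where the sum is over the distinct pairs $(\lambda',\mu')$ among $(\lambda,\mu)$, $(\mu,\lambda)$, $(-\lambda,-\mu)$ and $(-\mu,-\lambda)$.

\begin{proposition}\label{invariance}
For a $(\Lambda,U)$-stable metric the space $\E_\Lambda(U)$ is invariant under the maps $T\mapsto[D,[D,T]]$ and $T\mapsto\{D,\{D,T\}\}$, and under all the maps $\Pi_{\lambda,\mu}$.
\end{proposition}

\begin{proof}
Let $\phi$ and $V$ be as above and let $\chi\in C_c^\infty(V)$ be real. Put
\[
a=\chi|d\phi|^2,\qquad \eta=\chi\,d\phi,\qquad c=\gamma(\eta)=a\beta^{-1}.
\]
Take $f_s=ae^{-is\phi}$ and $h_s=ae^{is\phi}$. Lemma \ref{wkb}, applied with $s$ and with $-s$, gives
\begin{align*}
f_sG_\lambda h_sP&=\bigl(s^{-1}ac-s^{-2}c(D-\lambda)c\bigr)P+O(s^{-3}),\\
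h_sG_\lambda f_sP&=\bigl(-s^{-1}ac-s^{-2}c(D-\lambda)c\bigr)P+O(s^{-3})
\end{align*}
in operator norm as $s\to\infty$. Substituting in \eqref{Bdef} we obtain
\[
B(f_s,h_s)=-s^{-1}P[D,ac]P+s^{-2}P\bigl(\{D^2,c^2\}-\{D,cDc\}\bigr)P+O(s^{-3}).
\]
Now $\|Pf_sP\|$ decays faster than every power of $s$, and $\|h_s\|_\infty$ is constant. By Lemma \ref{variation}(i) the image of $B(f_s,h_s)$ in $\mathbb B(P\Hil)/\E$ is $O(s^{-3})$. Therefore
\begin{gather}
P[D,\gamma(\chi^2|d\phi|^2d\phi)]P\in\E,\label{first}\\
P\bigl(\{D^2,c^2\}-\{D,cDc\}\bigr)P\in\E.\label{second}
\end{gather}

We are free to take for $V$ a small coordinate ball in $U$, and for $\phi$ a function which agrees on $V$ with a coordinate or with the sum of two coordinates. Every real $u\in C_c^\infty(V)$ is a difference of two squares in $C_c^\infty(V)$, namely those of $(\rho\pm u)/2$, where $\rho$ is a cut-off function equal to $1$ on the support of $u$. Using a partition of unity we conclude that the forms $\chi^2|d\phi|^2d\phi$ span the real one-forms with compact support in $U$. Likewise the tensors $\eta\ot\eta=\chi^2\,d\phi\ot d\phi$ span the real symmetric two-tensors with compact support in $U$.

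In particular \eqref{first} holds with $df$ in place of $\chi^2|d\phi|^2d\phi$, so that
\begin{equation}\label{minus}
P[D,[D,f]]P\in\E,\qquad f\in C_c^\infty(U).
\end{equation}

To use \eqref{second} we show that its left hand side depends linearly on $\eta\ot\eta$. For a real symmetric two-tensor $\theta$ define first order differential operators
\[
X_\theta=-i\sum_{j,k,l}\theta_{kl}\,\gamma^k\gamma^j\gamma^l\,\nabla_j,\qquad Y_\theta=\tfrac12(X_\theta+X_\theta^*),
\]
where the star denotes the formal adjoint. By the Leibniz rule
\[
cDc=X_{\eta\ot\eta}-i\sum_j\gamma(\eta)\gamma^j\gamma(\nabla_j\eta).
\]
The Clifford product of three real covectors is the sum of their exterior product and a real covector. The exterior products in the last sum add up to $\eta\wedge d\eta$, which vanishes because $\eta=\chi\,d\phi$. So $cDc-X_{\eta\ot\eta}$ is $-i$ times Clifford multiplication by a real one-form, and is skew-adjoint. Since $cDc$ is formally self-adjoint, $cDc=Y_{\eta\ot\eta}$. Also $c^2=\tr_g(\eta\ot\eta)$. By linearity \eqref{second} now gives
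\[
P\bigl(\{D^2,\tr_g\theta\}-\{D,Y_\theta\}\bigr)P\in\E
\]
for every $\theta$ with compact support in $U$.

Take $\theta=fg$ with $f\in C_c^\infty(U)$ real. As $\sum_k\gamma^k\gamma^j\gamma^k=(2-n)\gamma^j$, we have $X_\theta=(2-n)fD$ and $Y_\theta=\frac{2-n}2\{D,f\}$, while $\tr_g\theta=nf$. Using the identity $2\{D^2,f\}=\{D,\{D,f\}\}+[D,[D,f]]$ we arrive at
\begin{equation}\label{plus}
(n-1)\,P\{D,\{D,f\}\}P+\tfrac n2\,P[D,[D,f]]P\in\E .
\end{equation}
Since $n\geq2$ and $P$ commutes with $D$, \eqref{minus} and \eqref{plus} prove the first assertion.

The two maps act on $p_\lambda\mathbb B(P\Hil)p_\mu$ as the scalars $(\lambda-\mu)^2$ and $(\lambda+\mu)^2$. These two numbers determine $(\lambda,\mu)$ up to order and a common sign. So the $\Pi_{\lambda,\mu}$ are the projections onto the joint eigenspaces of two commuting diagonalisable maps. They are polynomials in these maps, and hence preserve $\E$.
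\end{proof}

\begin{remark}
The coefficient $n-1$ in \eqref{plus} is the only place where the dimension was used. It vanishes for the circle, as it must in view of \cite{vS}.
\end{remark}

\subsection{The distance on the truncated state spaces}

Every operator $T$ on $P_\Lambda\Hil$ has a smooth integral kernel $T(x,y)$. Given $x\in M$ and a function $w:[0,\infty)\to(0,\infty)$, define a state of $\E_\Lambda$ by
\[
\omega_x^{\Lambda,w}(T)=\frac{\tr\bigl(w(|D|)\,T\,w(|D|)\bigr)(x,x)}{\tr\bigl(w(|D|)^2P_\Lambda\bigr)(x,x)},
\]
provided the denominator is not zero. These states are the natural substitutes for the points of $M$. On the circle the choice $w=1$ gives the Fej\'er kernel centred at $x$, and $w(\lambda)=e^{-t\lambda^2}$ gives truncated heat kernels, similar to those used in \cite{GS}.

We can now state the main result.

\begin{theorem}\label{generic}
Let $M$ be a closed connected spin manifold of dimension $n\geq2$. Every conformal class on $M$ contains a dense $G_\delta$ set of metrics with the following properties.
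\begin{enumerate}[(i)]
\item For every $\Lambda$ and every eigenvalue $\lambda\leq\Lambda$ of $|D|$ there is $f\in C^\infty(M)$ with $P_\Lambda fP_\Lambda=Q_\lambda$. In particular the spectral truncations diverge strongly.
\item There is $c>0$ such that for every sufficiently large $\Lambda$ there are states $\omega,\omega'\in S_\Lambda$ with
\[
c\Lambda^{n-1}\leq d_\Lambda(\omega,\omega')<\infty .
\]
\item There are $\Lambda_0$ and an open dense set $W\subset M\times M$ such that
\[
d_\Lambda(\omega_x^{\Lambda,w},\omega_y^{\Lambda,w})=\infty
\]
for all $(x,y)\in W$, all $\Lambda\geq\Lambda_0$ and all $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a countable base $\mathcal U$ of non-empty open sets with $M\in\mathcal U$. By Lemma \ref{dense} the metrics which are $(\Lambda,U)$-stable for all rational $\Lambda>0$ and all $U\in\mathcal U$ form a dense $G_\delta$ set. Fix such a metric. The spectrum of $D$ is discrete, so every $P_\Lambda$ equals $P_{\Lambda'}$ for some rational $\Lambda'$. Thus the conclusions of Proposition \ref{invariance} and Lemma \ref{variation}(ii) hold for all $\Lambda$ and all $U\in\mathcal U$. We shall also use the unique continuation property: the zero set of a non-zero eigenspinor has empty interior (\cite[Chapter 8]{BW}).

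(i) We have $P_\Lambda\in\E_\Lambda(M)=\E_\Lambda$. If $\lambda\in[-\Lambda,\Lambda]$ is an eigenvalue of $D$, then $Q_{|\lambda|}=\Pi_{\lambda,\lambda}(P_\Lambda)$ lies in $\E_\Lambda$. Now apply Lemma \ref{obstruction}(ii).

(ii) Let $r$ be the rank of the spinor bundle. By Weyl's law, for large $\Lambda$ the number of non-zero eigenvalues in $[-\Lambda,\Lambda]$, counted with multiplicity, is at least a positive constant times $\Lambda^n$. So there are $r+1$ orthonormal eigenspinors whose eigenvalues are non-zero and lie in a subinterval of $[-\Lambda,\Lambda]$ of length at most $C\Lambda^{1-n}$, with $C$ independent of $\Lambda$. By unique continuation there is a point at which none of them vanishes. At this point two of them, say $\psi$ and $\psi'$, are not orthogonal. By Lemma \ref{variation}(ii) their eigenvalues $\lambda$ and $\mu$ are different. Put $\delta=|\lambda-\mu|$, so that $0<\delta\leq C\Lambda^{1-n}$.

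Choose a real $f\in C^\infty(M)$ with $\ip{f\psi}{\psi'}\neq0$. Then $T=\Pi_{\lambda,\mu}(P_\Lambda fP_\Lambda)$ is a non-zero self-adjoint element of $\E_\Lambda$, and $[D,[D,T]]=\delta^2T$. Hence
\[
e^{itD}Te^{-itD}=\cos(\delta t)\,T+i\delta^{-1}\sin(\delta t)\,[D,T].
\]
Taking $t=\pi/(2\delta)$ shows that $\|[D,T]\|=\delta\|T\|$. Let $\xi\in P_\Lambda\Hil$ be a unit vector with $|\ip{T\xi}{\xi}|=\|T\|$, and let $\omega$ and $\omega'$ be the vector states of $\xi$ and $e^{-i\pi D/\delta}\xi$. Then $\omega'(T)=-\omega(T)$, so $d_\Lambda(\omega,\omega')\geq2/\delta$. On the other hand $\|e^{itD}Se^{-itD}-S\|\leq|t|\,\|[D,S]\|$ for every operator $S$ on $P_\Lambda\Hil$, so $d_\Lambda(\omega,\omega')\leq\pi/\delta$.

(iii) Choose eigenvalues $\lambda_1,\lambda_2$ of $D$ with $|\lambda_1|<|\lambda_2|$. Put $\Lambda_0=|\lambda_2|$ and $\rho_j(x)=\tr Q_{|\lambda_j|}(x,x)$. We claim that $\rho_1$ and $\rho_2$ are linearly independent on each $U\in\mathcal U$. Take a non-zero $f\geq0$ in $C_c^\infty(U)$. By Proposition \ref{invariance} there are $f_1,f_2\in C_c^\infty(U)$ with $P_{\Lambda_0}f_jP_{\Lambda_0}=\Pi_{\lambda_j,\lambda_j}(P_{\Lambda_0}fP_{\Lambda_0})$. Then
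\[
\int_Mf_j\rho_k=\Tr(Q_{|\lambda_k|}f_j)=\delta_{j,k}\int_Mf\rho_j ,
\]
and $\int_Mf\rho_j>0$ by unique continuation. This proves the claim.

It follows that the open set
\[
W=\{(x,y):\rho_1(x)\rho_2(y)\neq\rho_2(x)\rho_1(y)\}
\]
meets every $U\times U'$ with $U,U'\in\mathcal U$, so it is dense. Let $(x,y)\in W$ and $\Lambda\geq\Lambda_0$. The vectors $(\rho_1(x),\rho_2(x))$ and $(\rho_1(y),\rho_2(y))$ are linearly independent, and in particular both states are defined. Up to a positive factor independent of $j$, the value of $\omega_x^{\Lambda,w}$ on $Q_{|\lambda_j|}$ is $w(|\lambda_j|)^2\rho_j(x)$, and similarly for $y$. So the two states differ on $Q_{|\lambda_1|}$ or on $Q_{|\lambda_2|}$. By (i) and Lemma \ref{obstruction}(i) their distance is infinite.
\end{proof}

\begin{remark}
Parts (i) and (ii) show that convergence cannot be restored by bounding the norms of the test elements, or by disregarding the pairs of states at infinite distance. There is no conflict with the convergence theorem of \cite{DLM}. There a test function has to satisfy $\|[D,f]\|\leq1$, whereas $d_\Lambda$ only imposes $\|P_\Lambda[D,f]P_\Lambda\|\leq1$. For the functions in (i) the second quantity is zero.
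\end{remark}

\section{Examples}

In this section we consider homogeneous metrics, about which a genericity theorem gives no information. We first prove that the truncations of round spheres converge. We then return to twisted products and show that a transitive isometry group does not suffice.

\subsection{Round spheres}

The following criterion reduces convergence to an approximation which is uniform in $\Lambda$. Its density argument is that of \cite{DLM}, and the averaging by which we verify it goes back to Rieffel (\cite{Rie}).

\begin{proposition}\label{criterion}
Let $(\Alg,\Hil,D)$ satisfy the Lipschitz condition. Suppose that for every $\eps>0$ there is a finite dimensional real space $F$ of self-adjoint elements of $\Alg$ with the following property. For all large $\Lambda$, and each $T=T^*\in\E_\Lambda$ with $\|[D,T]\|\leq1$, there is $f\in F$ with
\[
\|T-P_\Lambda fP_\Lambda\|\leq\eps,\qquad \|P_\Lambda[D,f]P_\Lambda\|\leq1 .
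\]
Then the spectral truncations converge.
\end{proposition}

\begin{proof}
Define $j:S_\Lambda\to S(A)$ by $j(\omega)(a)=\omega(P_\Lambda aP_\Lambda)$. Since $[D,P_\Lambda aP_\Lambda]=P_\Lambda[D,a]P_\Lambda$, we have $d(j\omega,j\omega')\leq d_\Lambda(\omega,\omega')$.

Fix $\eps$ and $F$, where we may assume that $1\in F$. The seminorms $\|P_\Lambda[D,f]P_\Lambda\|$ on $F/\R1$ increase pointwise to the norm $\|[D,f]\|$. By Dini's theorem, for large $\Lambda$ we have $\|[D,f]\|\leq(1+\eps)\|P_\Lambda[D,f]P_\Lambda\|$ for all $f\in F$. Consequently
\[
d_\Lambda(\omega,\omega')\leq(1+\eps)\,d(j\omega,j\omega')+2\eps .
\]
As $S(A)$ has finite diameter, the distortion of $j$ tends to zero.

The sets $j(S_\Lambda)$ are convex and increase with $\Lambda$. Their union contains the vector states of a dense set of unit vectors, so it is weak-$^*$ dense in $S(A)$ by the Hahn--Banach theorem. By compactness $j(S_\Lambda)$ is $\eps$-dense for large $\Lambda$, and the result follows.
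\end{proof}

We need some facts about the round unit sphere $S^n$, $n\geq2$ (see \cite{Bar}). The eigenvalues of $D$ are $\pm(\frac n2+k)$, $k=0,1,2,\dots$. For each sign the space $\Sigma_\pm$ of Killing spinors, that is of solutions of $\nabla_a\psi=\pm\frac i2\gamma^a\psi$, trivialises the spinor bundle unitarily. Under the resulting identification $\Hil\cong L^2(S^n)\ot\Sigma_\pm$ we have
\begin{equation}\label{killing}
(D\mp\tfrac12)^2=\bigl(\Delta+\tfrac14(n-1)^2\bigr)\ot1,
\end{equation}
where $\Delta\geq0$ is the Laplacian on functions. For $n=3$ the next theorem should be compared with \cite{Ver}, and we claim no priority in that case.

\begin{theorem}\label{round}
The spectral truncations of the round sphere $S^n$ converge for every $n\geq2$.
\end{theorem}

\begin{proof}
We may assume that $\Lambda=\frac n2+k$. Write $P=P_\Lambda$ and $L(f)=\|P[D,f]P\|$. Put $P^\pm=P-p_{\mp\Lambda}$ and $P^0=P^+P^-$. Then $P^\pm$ is the spectral projection of $|D\mp\frac12|$ for $[0,\Lambda-\frac12]$. By \eqref{killing} it equals $P'\ot1$ on $L^2(S^n)\ot\Sigma_\pm$, where $P'$ is the projection onto the spherical harmonics of degree at most $k$. For every smooth function $h$ we have
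\[
PhP=P^+hP^++P^-hP^--P^0hP^0+(p_\Lambda hp_{-\Lambda}+p_{-\Lambda}hp_\Lambda),
\]
and $p_{\pm\Lambda}[D,h]p_{\mp\Lambda}=\pm2\Lambda\,p_{\pm\Lambda}hp_{\mp\Lambda}$. Therefore
\begin{equation}\label{corner}
\|PhP\|\leq3\|P'hP'\|+L(h)/(2\Lambda).
\end{equation}

For $\psi,\psi'\in\Sigma_+$ define a complex vector field by $X_{\psi,\psi'}f=\ip{\gamma(df)\psi}{\psi'}$, the inner product being pointwise. Its covariant derivative has components $\frac i2\ip{[\gamma^a,\gamma^b]\psi}{\psi'}$, which are antisymmetric, so it is a Killing field. The span of these fields is non-zero and invariant under rotations, hence an ideal in $\mathfrak{so}(n+1,\C)$. It therefore contains the Lie algebra $\mathfrak k$ of a closed connected subgroup $K\subset SO(n+1)$ which acts transitively on $S^n$. (For $n\neq3$ take $K=SO(n+1)$, and for $n=3$ take one of the two normal subgroups isomorphic to $SU(2)$.)

The matrix entries of $P^+[D,f]P^+$ on $L^2(S^n)\ot\Sigma_+$ are the operators $-iP'(X_{\psi,\psi'}f)P'$. So there is a constant $C$, independent of $\Lambda$ and $f$, with $\|P'(Xf)P'\|\leq C|X|L(f)$ for $X\in\mathfrak k$, the norm coming from a bi-invariant metric on $K$. Since $P'$ commutes with rotations, integration along one-parameter subgroups gives
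\begin{equation}\label{rotate}
\|P'(f\circ u-f)P'\|\leq C\dist(u,1)L(f),\qquad u\in K.
\end{equation}

Given $\eps>0$, use the Peter--Weyl theorem to choose a non-negative matrix coefficient $\rho$ of a finite dimensional representation of $K$ with $\int_K\rho(u)\,du=1$ and $C\int_K\rho(u)\dist(u,1)\,du\leq\eps/4$. Put $\Phi f=\int_K\rho(u)\,f\circ u\,du$. As $K$ is transitive, $F=\Phi(C^\infty(S^n,\R))$ is finite dimensional. Rotations are implemented by unitaries commuting with $D$, so $L(\Phi f)\leq L(f)$.

A self-adjoint $T\in\E_\Lambda$ with $\|[D,T]\|\leq1$ has the form $PfP$ with $f$ real and $L(f)\leq1$. Then $L(\Phi f)\leq1$, and \eqref{corner} and \eqref{rotate} give
\[
\|T-P(\Phi f)P\|\leq3\eps/4+1/\Lambda .
\]
So Proposition \ref{criterion} applies.
\end{proof}

\subsection{Berger spheres}

Identify $S^3$ with $SU(2)$. Let $X_1,X_2,X_3$ be left invariant vector fields which are orthonormal for the round metric and satisfy $[X_1,X_2]=2X_3$ and its cyclic permutations. The \emph{Berger sphere} $S^3_\ell$ is obtained by declaring $X_1,X_2,\ell^{-1}X_3$ to be orthonormal. Put $J_a=\frac i2X_a$ and $\mathcal N=2J_3+\sigma_3$. Up to a sign depending on the orientation, the Dirac operator on $L^2(SU(2))\ot\C^2$ is (see \cite[Section 3.1]{Hit})
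\[
D=2(\sigma_1J_1+\sigma_2J_2)+\ell^{-1}\mathcal N\sigma_3+\tfrac\ell2 .
\]
This is a twisted product over $C^\infty(S^2)$, whose modes are the eigenspaces of $\mathcal N$.

Let $V_N$ be the irreducible representation of dimension $N$, with an orthonormal basis $v_0,\dots,v_{N-1}$ such that $2J_3v_j=(N-1-2j)v_j$. The Hilbert space is the sum of the spaces $\Hil^{(N)}=V_N^*\ot V_N\ot\C^2$, and $D$ acts on the last two factors. Let $e_\pm$ be the eigenvectors of $\sigma_3$. The vectors $v_0\ot e_+$ and $v_{N-1}\ot e_-$ are eigenvectors of $D$ with eigenvalue $N/\ell+\ell/2$. For $1\leq j\leq N-1$ and $m=N-2j$, the span of $v_j\ot e_+$ and $v_{j-1}\ot e_-$ is invariant, and with the usual choice of phases $D$ acts on it by
\begin{equation}\label{block}
\begin{bmatrix}m/\ell&\sqrt{N^2-m^2}\\ \sqrt{N^2-m^2}&-m/\ell\end{bmatrix}+\frac\ell2 .
\end{equation}
The eigenvalues of this matrix are $\ell/2\pm\mu_{N,m}$, where $\mu_{N,m}=(N^2-m^2+m^2/\ell^2)^{1/2}$.

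\begin{theorem}\label{berger}
The spectral truncations of $S^3_\ell$ converge if and only if $\ell=1$. For $\ell\neq1$ there are arbitrarily large $\Lambda$ for which $d_\Lambda$ takes the value $\infty$.
\end{theorem}

\begin{proof}
The case $\ell=1$ is contained in Theorem \ref{round}, so let $\ell\neq1$. Let $\Lambda_N$ be the least eigenvalue of $|D|$ on $\Hil^{(N)}$, where $N$ is large.

If $\ell<1$, then $\Lambda_N=N-\ell/2+o(1)$. For odd $N$ it is attained only by the eigenvalue $\ell/2-\mu_{N,1}$ of $D$. If $\ell>1$, then $\Lambda_N$ is the smaller of the numbers
\[
N/\ell+\ell/2\qquad\text{and}\qquad\mu_{N,N-2}-\ell/2=\bigl((N-2)^2/\ell^2+4(N-1)\bigr)^{1/2}-\ell/2 .
\]
Both increase strictly with $N$. They are equal only if $(2-4\ell^{-2})N=\ell^2+4-4\ell^{-2}$, which happens for at most one $N$.

In either case $\Lambda_N$ is eventually strictly increasing and tends to infinity. Fix a large odd $N$ and put $P=P_{\Lambda_N}$. Then $P\Hil^{(N')}=0$ for $N'>N$, $P\Hil^{(N-1)}\neq0$, and $P\Hil^{(N)}$ lies in a single eigenspace of $D$. Moreover $P\Hil^{(N)}$ contains $V_N^*\ot\xi$, where $\xi$ is either $v_0\ot e_+$ or a unit eigenvector for the lower eigenvalue of \eqref{block} with $m\neq0$.

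Let $f$ be the matrix coefficient corresponding to a non-zero tensor $v^*\ot v\in V_{2N-1}^*\ot V_{2N-1}$, where $J_3v=0$. By the Clebsch--Gordan rule, $f\Hil^{(N_1)}$ is orthogonal to $\Hil^{(N_2)}$ unless $N_1+N_2\geq2N$. So $PfP$ is supported on $P\Hil^{(N)}$. It therefore commutes with $D$ and vanishes on $P\Hil^{(N-1)}$. By Lemma \ref{obstruction}(i) it remains to show that $PfP\neq0$.

The representation $V_N$ occurs exactly once in $V_{2N-1}\ot V_N$. Hence the compression of $f$ to $\Hil^{(N)}$ is $S'\ot S\ot1$, where $S'\neq0$ and $S$ is the image of $v$ under an equivariant embedding $V_{2N-1}\to\operatorname{End}(V_N)$. The matrix $S$ commutes with $J_3$. It is orthogonal, for the trace, to $J_3^s$ for $0\leq s<N-1$, because $J_3^s$ lies in a sum of irreducible subrepresentations of dimension at most $2s+1$. These conditions determine $S$ up to a scalar, and we may take
\[
Sv_j=(-1)^j\binom{N-1}{j}v_j .
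\]
If $\xi=v_0\ot e_+$, then $\ip{(S\ot1)\xi}{\xi}=1$. Otherwise $\xi=a\,v_j\ot e_++b\,v_{j-1}\ot e_-$, where $|a|^2-|b|^2=-m/(\ell\mu_{N,m})$ by \eqref{block}. Then $\ip{(S\ot1)\xi}{\xi}$ is a non-zero multiple of
\[
(N+m)|a|^2-(N-m)|b|^2=m\Bigl(1-\frac{N}{\ell\mu_{N,m}}\Bigr).
\]
This is not zero, since $m\neq0$ and $\ell^2\mu_{N,m}^2-N^2=(\ell^2-1)(N^2-m^2)\neq0$. Thus $PfP\neq0$.
\end{proof}

We do not know how to characterise the metrics whose truncations converge. Flat tori and round spheres are symmetric spaces, while the Heisenberg manifold and the non-round Berger spheres are not, which suggests the following.

\begin{question}
Do the spectral truncations of every compact spin symmetric space converge? Is a Riemannian spin manifold with convergent truncations necessarily locally symmetric?
\end{question}

\end{document}
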